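\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cemb}{\stackrel{c}{\hookrightarrow}}
\newcommand{\cbi}{\stackrel{c}{\simeq}}
\newcommand{\lip}{\stackrel{L}{\simeq}}
\newcommand{\cqd}{\hspace{10pt}\rule{5pt}{5pt}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\item@}{}
\newcommand{\run}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }

\title{A trace inequality and the complexity of isomorphism between
subspaces of $c_0$, $l_p$ and $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em We give a short proof of the theorem of Ferenczi and Galego that, for
$1\le p<2$, isomorphism and complemented biembeddability reduce
$E_{K_\sigma}$ on the subspaces of $c_0$ or $l_p$, and that these relations
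and Lipschitz isomorphism reduce $E_{K_\sigma}\otimes{=^+}$ on the subspaces
of $L_p$. The structure theory of unconditional bases used in the original
proof is replaced by a single trace estimate, which follows from H\"older's
inequality.}
\end{abstract}

\head{1. Introduction}

This paper is about lower bounds for the complexity of isomorphism between
the subspaces of a classical Banach space. Our purpose is to derive the
bounds of V. Ferenczi and E. M. Galego \cite{FG} by an elementary
argument.\footnote{{\it Mathematics Subject Classification.} 03E15, 46B03.
{\it Key words and phrases:} Borel reducibility, isomorphism of Banach
spaces, complemented subspaces, stable random variables.}

\run{1.1. Borel reducibility.} Let $R$ and $R'$ be binary relations on
standard Borel spaces $S$ and $S'$. Then $R$ is {\em Borel reducible} to
$R'$ if some Borel map $f:S\to S'$ satisfies
$xRy\Leftrightarrow f(x)R'f(y)$ for all $x,y\in S$. The closed subspaces of
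a separable Banach space $X$ form a standard Borel space for the Effros
structure, which is generated by the sets $\{Y:Y\cap U\ne\emptyset\}$ with
$U$ open in $X$. If countably many vectors of $X$ are Borel functions of a
parameter, then so is their closed span, because it meets $U$ exactly when
some rational combination of the vectors belongs to $U$.

\run{1.2. The relations $E_{K_\sigma}$ and $=^+$.} On
$X_0=\prod_{n\ge1}\{0,\dots,n-1\}$ put
$$\alpha H_0\beta\ \Leftrightarrow\ \sup_n|\alpha(n)-\beta(n)|<\infty.$$
C. Rosendal \cite{R} showed that $H_0$ is a complete $K_\sigma$ equivalence
relation, so it serves as our model of $E_{K_\sigma}$. Two sequences in an
uncountable Polish space are $=^+$-related when they have the same range.
Up to Borel isomorphism, the choice of the space does not matter. The
product $R\otimes R'$ relates two pairs when their first coordinates are
$R$-related and their second coordinates are $R'$-related.

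\run{1.3. Complexity of isomorphism between subspaces.} The result to be
proved is the following (\cite{FG}, Theorems 2.6, 3.3 and 4.3).

\run{Theorem: (Ferenczi--Galego)} {\it Let $1\le p<2$.

{\rm(a)} On the subspaces of $l_p$, each of isomorphism, Lipschitz
isomorphism and complemented biembeddability reduces $E_{K_\sigma}$.

{\rm(b)} On the subspaces of $c_0$, each of isomorphism, complemented
embeddability and complemented biembeddability reduces $E_{K_\sigma}$.

{\rm(c)} On the subspaces of $L_p$, each of the three relations in {\rm(a)}
reduces $E_{K_\sigma}\otimes{=^+}$.}

\medskip

The proof in \cite{FG} rests on two results of P. G. Casazza and N. Kalton.
Part (a) uses their theorem on replacing a complemented unconditional basic
sequence by a disjoint one \cite{CK1}. Part (b) uses their description of
the complemented unconditional basic sequences in certain $c_0$-sums
\cite{CK2}. Part (c) needs in addition a theorem of P. Wojtaszczyk on
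complemented subspaces of direct sums.

We know of no other proof, and the later results in this direction do not
contain the theorem. Ferenczi, A. Louveau and Rosendal \cite{FLR} proved
that isomorphism is a complete analytic equivalence relation on the class of
all separable spaces. S. Gao, S. Jackson and B. Sar{\i} \cite{GJS} reduced
$E_{K_\sigma}$ to uniform homeomorphism by means of finite representability,
which cannot distinguish two infinite-dimensional subspaces of $l_p$, or of
$c_0$. W. Cuellar Carrera \cite{C} treated the subspaces of every separable
space which is not near Hilbert, but for the smaller relation $E_0$.

We keep the spaces of \cite{FG}, which develop an idea of Rosendal and are
sums of blocks $l_r^K$, and we change the way they are told apart. Suppose
the identity of one block factors through another of these spaces. Its trace
$K$ is then shared between the earlier blocks, the block of the same index,
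and the later blocks. The earlier blocks have too small a dimension to carry
much of it. Lemma 2.1 shows that the later ones carry little, and that the
remaining block carries little unless its exponent is within $O(1/\log K)$
of $r$. This one argument serves for $l_p$, $c_0$ and $L_p$, and none of the
three structure theorems is needed.

The devices behind Lemma 2.1 are classical. Stable variables are used as in
B. Maurey's factorization theory \cite{M}. Interpolating against the maximum
of finitely many functions goes back at least to L. Dor \cite{D}, and is
familiar from \cite{JMST}. Traces are split along a direct sum in Section 2
of \cite{CK2}. What is new here is to put these together in a quantitative
estimate from which the theorem can be read off directly.

\run{1.4. Organization of the paper.} Section 2 contains the trace estimate,
its application to sums of blocks, and the proof of (a). Parts (b) and (c)
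are deduced in Sections 3 and 4. Section 5, which is not needed for the
theorem, extends (b) to Lipschitz isomorphism.

\run{1.5. Notation and standard facts.} Scalars are real (see Remark 5.2),
and $r'$ is the exponent conjugate to $r$. The symbols $\simeq$, $\lip$,
$\cemb$ and $\cbi$ stand for isomorphism, Lipschitz isomorphism,
complemented embeddability and complemented biembeddability, and $\sim$
stands for equivalence of the canonical bases. We write $l_p(Y_j)_j$ for the
$l_p$-sum of finitely or countably many spaces $Y_j$. {\em For $p=\infty$
this means the $c_0$-sum.}

A {\em mixed space} is a space $Y=l_p(l_{q_j}^{N_j})_j$ with
$1\le p\le\infty$, $1<q_j<\infty$ and $1\le N_j\le\infty$. Its {\em
exponents} are $p$ and the $q_j$. We regard $l_q^N$ as a mixed space whose
only exponent is $q$. The dual $Y^*$ is a sequence space, normed by the same
formula with the conjugate exponents. Absolute values, products, powers and
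maxima of vectors are taken coordinatewise. If all the exponents of $Y$ (or
of $Y^*$) are at least $q$, where $1\le q<\infty$, then in that space
\begin{equation}\label{max}
\big\|\max_i|z_i|\big\|^q\le\Big\|\Big(\sum_i|z_i|^q\Big)^{1/q}\Big\|^q
\le\sum_i\norm{z_i}^q .
\end{equation}
The second inequality is the triangle inequality for the norm obtained by
dividing all the exponents by $q$.

For $1<s\le2$, a random variable $\theta$ is {\em $s$-stable} if
$\E e^{ix\theta}=e^{-|x|^s}$. It has finite moments of all orders less than
$s$, and of all orders in the Gaussian case $s=2$. If the $\theta_i$ are
independent copies of $\theta$, then $\sum a_i\theta_i$ has the law of
$(\sum|a_i|^s)^{1/s}\theta$. In particular they span an isometric copy of
$l_s$ in $L_p$ when $1\le p<s$. See \cite{AK}, Section 6.4.

For the Lipschitz statements only, we use, as \cite{FG} does, a theorem of
S. Heinrich and P. Mankiewicz (\cite{HM}, Theorem 2.4): {\em if $X$ and $Y$
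are separable dual spaces and $X\lip Y$, then $X\cbi Y$.} It applies to all
mixed spaces with $p<\infty$, since they are reflexive for $p>1$ and are
duals of $c_0$-sums for $p=1$.

\head{2. Reducing $E_{K_\sigma}$ to isomorphism between subspaces of $l_p$,
$1\le p<2$}

\run{Lemma 2.1:} {\it For each $3/2<b<2$ there are $C,\eta>0$ with the
following property. Let $3/2\le r\le b$ and $0\le\delta<1/2$. Let $Y$ be a
mixed space whose exponents are either all at least $r+\delta$, or all at
most $r-\delta$. Then for every $K$ and all operators $A:l_r^K\to Y$ and
$B:Y\to l_r^K$,
$$|\tr BA|\le C K^{1-\eta\delta}\norm A\norm B.$$}

\pf Assume $\norm A=\norm B=1$. Put $y_i=Ae_i\in Y$ and
$f_i=B^*e_i^*\in Y^*$ for $i\le K$, so that
$\tr BA=\sum_i\langle y_i,f_i\rangle$. Fix $s\in(b,2)$ and let
$$u=\Big(\sum_i|y_i|^s\Big)^{1/s},\quad v=\Big(\sum_i|f_i|^2\Big)^{1/2},
\quad u_0=\max_i|y_i|,\quad v_0=\max_i|f_i|.$$

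If $\theta_1,\dots,\theta_K$ are independent and $s$-stable, then
$(\E|\theta_1|)\,u=\E|\sum_i\theta_iy_i|$ in each coordinate. Hence
$$(\E|\theta_1|)\,\norm u\le\E\Big\|A\sum_i\theta_ie_i\Big\|
\le\E\Big(\sum_i|\theta_i|^r\Big)^{1/r}\le K^{1/r}(\E|\theta_1|^b)^{1/b}.$$
The same computation applies to $v$ and $B^*$, with Gaussian variables and
$r'\le3$. So for some $C_0\ge1$ depending only on $b$,
\begin{equation}\label{uv}
\norm{u_0}\le\norm u\le C_0K^{1/r},\qquad
\norm{v_0}\le\norm v\le C_0K^{1/r'}.
\end{equation}

The hypothesis on $Y$ improves the bound for $u_0$ or the bound for $v_0$.
If the exponents of $Y$ are at least $r+\delta$, then (\ref{max}) gives
$\norm{u_0}\le K^{1/(r+\delta)}\le K^{1/r-\delta/5}$. If they are at most
$r-\delta$, then those of $Y^*$ are at least $(r-\delta)'$, and (\ref{max})
gives $\norm{v_0}\le K^{1-1/(r-\delta)}\le K^{1/r'-\delta/5}$. In either
case,
\begin{equation}\label{gain}
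\norm{u_0}\norm{v_0}\le C_0K^{1-\delta/5}.
\end{equation}

Since $s<2$, there is $\epsilon\in(0,1)$ with $(1-\epsilon)(1/s+1/2)=1$. By
H\"older's inequality, in each coordinate,
$$\sum_i|y_if_i|\le(u_0v_0)^\epsilon\sum_i|y_if_i|^{1-\epsilon}
\le(u_0v_0)^\epsilon(uv)^{1-\epsilon}.$$
Sum over the coordinates and apply H\"older's inequality again. By
(\ref{uv}) and (\ref{gain}),
$$|\tr BA|\le\langle u_0,v_0\rangle^\epsilon\langle u,v\rangle^{1-\epsilon}
\le C_0^2K^{1-\epsilon\delta/5}.\cqd$$

\medskip

We now define the spaces. Take $3/2\le a<b<2$ and any strictly monotone
sequence $(p_n)$ in $(a,b)$. Choose integers $K_n\ge2$, one after the other,
so large that

\smallskip

(i) the intervals $I_n=[\,p_n-n/\log K_n,\ p_n+2n/\log K_n\,]$ are pairwise
disjoint and contained in $(a,b)$;

(ii) $K_1+\dots+K_{n-1}\le K_n/n$ for all $n\ge2$.

\smallskip

\noindent For $1\le p\le\infty$ and $\alpha\in X_0$, set
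$$r_n(\alpha)=p_n+\frac{\alpha(n)}{\log K_n},\qquad
X_p(\alpha)=l_p\big(l_{r_n(\alpha)}^{K_n}\big)_{n\in\N}.$$
Note that $I_n$ contains every point within $n/\log K_n$ of $r_n(\alpha)$.
The auxiliary space $W$ in the next statement will be $\{0\}$ until
Section 4.

\run{Proposition 2.2:} {\it Let $1\le p\le\infty$, and let $W$ be $\{0\}$ or
a mixed space $l_p(l_{t_j})_j$. Assume that, for each $n$, the exponent $p$,
the $t_j$ and the intervals $I_m$, $m>n$, all lie on the same side of $I_n$.
Then for $\alpha,\beta\in X_0$,
$$X_p(\alpha)\cemb X_p(\beta)\oplus_pW\ \Rightarrow\ \alpha H_0\beta\
\Rightarrow\ X_p(\alpha)\sim X_p(\beta).$$}

\pf Put $d_n=|\alpha(n)-\beta(n)|$. The norms of $l_{r_n(\alpha)}^{K_n}$ and
$l_{r_n(\beta)}^{K_n}$ differ by a factor of at most
$K_n^{|1/r_n(\alpha)-1/r_n(\beta)|}\le e^{d_n}$. This proves the second
implication.

For the first, let $Y=X_p(\beta)\oplus_pW$. Each block of $X_p(\alpha)$ is
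$1$-complemented. So there is $M$ such that, for every $n$, there are
operators $A:l_{r_n(\alpha)}^{K_n}\to Y$ and $B:Y\to l_{r_n(\alpha)}^{K_n}$
with $BA$ the identity and $\norm A\norm B\le M$. Let $P_1,P_2,P_3$ be the
coordinate projections of $Y$ onto the first $n-1$ blocks of $X_p(\beta)$,
onto its $n$-th block, and onto all the remaining summands. Then
$$K_n=\tr BP_1A+\tr BP_2A+\tr BP_3A.$$

By (ii), $BP_1A$ is a sum of at most $K_n/n$ operators of rank at most one
and norm at most $M$. So its trace is at most $MK_n/n$. Lemma 2.1, with
$r=r_n(\alpha)$, applies to $P_2Y$ with $\delta=d_n/\log K_n$. It also
applies to $P_3Y$ with $\delta=n/\log K_n$, because all the exponents of
$P_3Y$ lie on one side of $I_n$. Both values of $\delta$ are less than $1/2$
by (i). Dividing by $K_n$, we obtain
\begin{equation}\label{three}
1\le\frac Mn+CMe^{-\eta d_n}+CMe^{-\eta n}.
\end{equation}
Thus $e^{\eta d_n}\le2CM$ for all large $n$, and $\alpha H_0\beta$.\cqd

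\run{Theorem 2.3:} {\it Let $1\le p<2$. Take $a=(p+2)/2$, any $b\in(a,2)$,
and $(p_n)$ decreasing. Then there is a Borel map assigning to each
$\alpha\in X_0$ a subspace of $l_p$ isomorphic to $X_p(\alpha)$, and for
$\alpha,\beta\in X_0$ the following are equivalent:}

(1) $\alpha H_0\beta$.

(2) $X_p(\alpha)\sim X_p(\beta)$.

(3) $X_p(\alpha)\simeq X_p(\beta)$.

(4) $X_p(\alpha)\lip X_p(\beta)$.

(5) $X_p(\alpha)\cbi X_p(\beta)$.

(6) $X_p(\alpha)\cemb X_p(\beta)$.

\noindent{\it In particular, part {\rm(a)} holds.}

\pf The exponent $p$ and the intervals $I_m$, $m>n$, lie to the left of
$I_n$. So Proposition 2.2 gives $(6)\Rightarrow(1)\Rightarrow(2)$. The
theorem of Heinrich and Mankiewicz gives $(4)\Rightarrow(5)$, and
$(2)\Rightarrow(3)\Rightarrow(4)$ and $(5)\Rightarrow(6)$ are trivial.

For $p<r<2$, the space $l_r^K$ is isometric to a subspace of $L_p$.
Approximating its basis by simple functions gives an operator
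$T:l_r^K\to l_p$ with $\norm x\le\norm{Tx}\le2\norm x$. For each $n$, fix
such an operator for each of the $n$ possible $n$-th blocks. Use it to send
the $n$-th block of $X_p(\alpha)$ into the $n$-th summand of
$l_p(l_p)=l_p$. This embeds $X_p(\alpha)$ in $l_p$. The image of each basis
vector depends on only one coordinate of $\alpha$, so the range is a Borel
function of $\alpha$ by 1.1.\cqd

\head{3. Reducing $E_{K_\sigma}$ to isomorphism between subspaces of $c_0$}

The outer exponent is now $\infty$, so we let the $p_n$ increase. (In
\cite{FG} they decrease to $1$, as required by the theorem of \cite{CK2}.)
Nothing else has to change.

\run{Theorem 3.1:} {\it Take $a=3/2$, any $b\in(a,2)$, and $(p_n)$
increasing. Then there is a Borel map assigning to each $\alpha\in X_0$ a
subspace of $c_0$ isomorphic to $X_\infty(\alpha)$, and for
$\alpha,\beta\in X_0$ the following are equivalent:}

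(1) $\alpha H_0\beta$.

(2) $X_\infty(\alpha)\sim X_\infty(\beta)$.

(3) $X_\infty(\alpha)\simeq X_\infty(\beta)$.

(4) $X_\infty(\alpha)\cbi X_\infty(\beta)$.

(5) $X_\infty(\alpha)\cemb X_\infty(\beta)$.

\noindent{\it In particular, part {\rm(b)} holds.}

\pf The exponent $\infty$ and the intervals $I_m$, $m>n$, lie to the right
of $I_n$. So Proposition 2.2 gives $(5)\Rightarrow(1)\Rightarrow(2)$, and
$(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ is trivial. Every
finite-dimensional space is $2$-isomorphic to a subspace of $c_0$, so the
Borel map into the subspaces of $c_0(c_0)=c_0$ is obtained as in
Theorem 2.3.\cqd

\head{4. Reducing $E_{K_\sigma}\otimes{=^+}$ to isomorphism between
subspaces of $L_p$, $1\le p<2$}

As in \cite{FG}, a countable set of reals is coded by the exponents $t$ for
which $l_t$ embeds in a given space. The lemma that makes this possible is
well known, and we include its proof.

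\run{Lemma 4.1:} {\it Let $1\le p,t<\infty$ with $t\ne p$. Let
$Y=l_p(Y_j)_{j\in\N}$, where each $Y_j$ is finite-dimensional or is a space
$l_q$ with $1\le q<\infty$ and $q\ne t$. Then $l_t$ does not embed in $Y$.}

\pf Suppose that $T:l_t\to Y$ satisfies $\norm x\le\norm{Tx}\le M\norm x$.
Let $Q_N$ be the projection onto the first $N$ summands, with $Q_0=0$. Every
operator from $l_t$ to $Y_j$ is strictly singular, and so is a finite sum of
strictly singular operators (\cite{LT}, Section 2.c). Hence $Q_NT$ is not
bounded below on any tail of $l_t$. We can therefore choose, by induction,
successive finitely supported unit vectors $x_k$ and integers
$0=N_0<N_1<\cdots$ such that $z_k=(Q_{N_k}-Q_{N_{k-1}})Tx_k$ satisfies
$\norm{Tx_k-z_k}\le2^{-k}$. Then
$$m^{1/t}\le\Big\|\sum_{k\le m}Tx_k\Big\|\le Mm^{1/t},\qquad
\tfrac12m^{1/p}\le\Big\|\sum_{k\le m}z_k\Big\|\le Mm^{1/p}.$$
These two norms differ by at most $1$, which is impossible for large
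$m$.\cqd

\medskip

Fix $1\le p<2$, keep the parameters of Theorem 2.3, and let $P$ be the
interval $(p,a)$. For $\sigma\in P^\N$, let $W(\sigma)$ be the $l_p$-sum of
the spaces $l_{\sigma(k)}$, $k\in\N$, each repeated infinitely often. Put
$$Z(\alpha,\sigma)=X_p(\alpha)\oplus_pW(\sigma).$$

\run{Theorem 4.2:} {\it There is a Borel map assigning to each
$(\alpha,\sigma)\in X_0\times P^\N$ a subspace of $L_p$ isometric to
$Z(\alpha,\sigma)$, and the following are equivalent:}

(1) $\alpha H_0\beta$ {\it and} $\sigma=^+\tau$.

(2) $Z(\alpha,\sigma)\simeq Z(\beta,\tau)$.

(3) $Z(\alpha,\sigma)\lip Z(\beta,\tau)$.

(4) $Z(\alpha,\sigma)\cbi Z(\beta,\tau)$.

\noindent{\it In particular, part {\rm(c)} holds.}

\pf If (1) holds, then $X_p(\alpha)\simeq X_p(\beta)$, and $W(\sigma)$ and
$W(\tau)$ have the same summands up to order. This gives (2), and hence (3).
The theorem of Heinrich and Mankiewicz gives $(3)\Rightarrow(4)$.

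Assume (4). Then $X_p(\alpha)\cemb X_p(\beta)\oplus_pW(\tau)$, and all the
exponents of $W(\tau)$ lie to the left of every $I_n$. So $\alpha H_0\beta$
by Proposition 2.2. Each $l_{\sigma(k)}$ embeds in $Z(\beta,\tau)$, and the
blocks of $X_p(\beta)$ are finite-dimensional, so $\sigma(k)$ is a term of
$\tau$ by Lemma 4.1. By symmetry, $\sigma=^+\tau$.

It remains to define the Borel map. For $p<t<2$, let $F_t$ be the
distribution function of the $t$-stable law and $F_t^{-1}$ its quantile
function. Fix independent uniformly distributed Borel functions
$\omega_i:[0,1]\to(0,1)$. The functions $g_{t,i}=F_t^{-1}\circ\omega_i$,
$i\in\N$, are independent and $t$-stable. We have $g_{t,i}(w)\le x$ if and
only if $\omega_i(w)\le F_t(x)$, and $F_t(x)$ is continuous in $t$ by
L\'evy's continuity theorem. So $g_{t,i}(w)$ is jointly Borel in $(t,w)$. By
Fubini's theorem, $t\mapsto\norm{g_{t,i}-g}_p$ is Borel for every
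$g\in L_p$, and hence $t\mapsto g_{t,i}$ is a Borel map into $L_p$.

Now write $L_p=l_p(L_p)$, with one copy of $L_p$ for each summand of
$Z(\alpha,\sigma)$. In the copy attached to a summand $l_t^N$,
$N\le\infty$, take the first $N$ of the functions $g_{t,i}$. The closed span
of all these vectors is isometric to $Z(\alpha,\sigma)$, and it is a Borel
function of $(\alpha,\sigma)$ by 1.1.\cqd

\head{5. Final remarks}

\run{Remark 5.1:} Lipschitz isomorphism may be added to the list in
Theorem 3.1, although those spaces are not duals. This case is not stated in
\cite{FG}. The argument is a simple instance of local linearization; compare
W. B. Johnson, Maurey and G. Schechtman \cite{JMS}.

Suppose $X_\infty(\alpha)\lip Y=X_\infty(\beta)$. Then there is $M$ such
that, for each block $E=l_{r_n(\alpha)}^{K_n}$, there are maps
$\phi:E\to Y$ and $\psi:Y\to E$ with $\psi\phi$ the identity and
${\rm Lip}(\phi){\rm Lip}(\psi)\le M$. Let $Q=[0,1]^{K_n}\subset E$. As
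$\phi(Q)$ is compact, there is a projection $S$ of $Y$ onto finitely many
coordinates with $\norm{\psi S\phi(x)-x}\le1/8$ on $Q$. Mollifying $S\phi$
and $\psi|_{SY}$ gives smooth maps $\tilde\phi:E\to SY$ and
$\tilde\psi:SY\to E$, with no larger Lipschitz constants, such that
$h=\tilde\psi\tilde\phi$ satisfies $\norm{h(x)-x}\le1/4$ on $Q$. Integrating
first in the $i$-th variable, we get $\int_Q\partial_ih_i\ge1/2$ for each
$i$. Hence $\tr Dh(x)\ge K_n/2$ at some point $x$. The operators
$A=D\tilde\phi(x)$ and $B=D\tilde\psi(\tilde\phi(x))S$ satisfy
$\norm A\norm B\le M$ and $\tr BA\ge K_n/2$. The proof of Proposition 2.2
now gives (\ref{three}) with $1/2$ on the left, and so $\alpha H_0\beta$.

\run{Remark 5.2:} For complex scalars, complexify the subspaces constructed
above. Isomorphisms complexify. As a real space, each complexification is
isomorphic to the original sum with every summand taken twice. This at most
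doubles the right-hand side of (\ref{three}) and does not affect Lemma 4.1,
so the converse implications hold as well.

\begin{thebibliography}{JMST}

\bibitem[AK]{AK} F. Albiac and N. J. Kalton, {\it Topics in Banach space
theory}, Graduate Texts in Math. 233, Springer, 2006.

\bibitem[CK1]{CK1} P. G. Casazza and N. J. Kalton, {\it Uniqueness of
unconditional bases in Banach spaces}, Israel J. Math. 103 (1998), 141--175.

\bibitem[CK2]{CK2} P. G. Casazza and N. J. Kalton, {\it Uniqueness of
unconditional bases in $c_0$-products}, Studia Math. 133 (1999), 275--294.

\bibitem[C]{C} W. Cuellar Carrera, {\it Non-ergodic Banach spaces are near
Hilbert}, Trans. Amer. Math. Soc. 370 (2018), 8691--8707.

\bibitem[D]{D} L. E. Dor, {\it On projections in $L_1$}, Ann. of Math. 102
(1975), 463--474.

\bibitem[FG]{FG} V. Ferenczi and E. M. Galego, {\it Some equivalence
relations which are Borel reducible to isomorphism between separable Banach
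spaces}, Israel J. Math. 152 (2006), 61--82. Theorem numbers refer to
arXiv:math/0406477.

\bibitem[FLR]{FLR} V. Ferenczi, A. Louveau and C. Rosendal, {\it The
complexity of classifying separable Banach spaces up to isomorphism},
J. London Math. Soc. 79 (2009), 323--345.

\bibitem[GJS]{GJS} S. Gao, S. Jackson and B. Sar{\i}, {\it On the complexity
of the uniform homeomorphism relation between separable Banach spaces},
Trans. Amer. Math. Soc. 363 (2011), 3071--3099.

\bibitem[HM]{HM} S. Heinrich and P. Mankiewicz, {\it Applications of
ultrapowers to the uniform and Lipschitz classification of Banach spaces},
Studia Math. 73 (1982), 225--251.

\bibitem[JMS]{JMS} W. B. Johnson, B. Maurey and G. Schechtman, {\it
Non-linear factorization of linear operators}, Bull. London Math. Soc. 41
(2009), 663--668.

\bibitem[JMST]{JMST} W. B. Johnson, B. Maurey, G. Schechtman and
L. Tzafriri, {\it Symmetric structures in Banach spaces}, Mem. Amer. Math.
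Soc. 19 (1979), no. 217.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach
spaces I}, Springer, 1977.

\bibitem[M]{M} B. Maurey, {\it Th\'eor\`emes de factorisation pour les
op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque
11 (1974).

\bibitem[R]{R} C. Rosendal, {\it Cofinal families of Borel equivalence
relations and quasiorders}, J. Symbolic Logic 70 (2005), 1325--1340.

\end{thebibliography}

\end{document}
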